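\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{con}[prop]{Construction}
\newtheorem{expl}[prop]{Example}
\theoremstyle{remark}
\newtheorem*{remintro}{Remark}
\numberwithin{equation}{section}

\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Entire solutions of Fermat equations with critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\ldots,f_k$ be non-constant entire functions with $f_1^{n_1}+\ldots+f_k^{n_k}=1$. Toda showed in 1971 that $\sum 1/n_j\geq 1/(k-1)$. We prove that equality is impossible for every $k\geq 3$. In particular, $1$ is not a sum of $k$ $n$-th powers of non-constant entire functions for $n=k^2-k$, the critical case left open by Hayman's bound. The proof degenerates a solution to a non-archimedean field and uses derivations of that field to improve Cartan's Wronskian argument.
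\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The \textit{Fermat equation} with positive integer exponents $n_1,\ldots,n_k$ is
\begin{equation}\label{eq:fermat}
f_1^{n_1}+\ldots+f_k^{n_k}=1. \tag{F}
\end{equation}
The basic restriction on its solutions comes from the Wronskian method of Cartan \cite{Car}. Toda \cite{Tod} proved that if $k\geq 2$ and all $f_j$ are non-constant entire functions, then
\begin{equation}\label{eq:toda}
\frac{1}{n_1}+\ldots+\frac{1}{n_k}\geq\frac{1}{k-1}. \tag{T}
\end{equation}
For equal exponents this is the bound $n\leq k^2-k$ of Hayman \cite{Hay}. For polynomials one has the strict inequality $n<k^2-k$ \cite{NS}. See \cite{GH} for a survey.

Here we treat the \textit{critical} exponents, those for which \eqref{eq:toda} is an equality. For $k=2$ there is the solution $\cos^2z+\sin^2z=1$. Whether there are solutions for $n=k^2-k$ and $k\geq 3$ has been an open question, see \cite{GH}\cite{Gun}\cite{GIK}. Ishizaki \cite{Ish} for $k=3$, and Gundersen, Ishizaki and Kimura \cite{GIK} for all $k$, showed that such a solution would have to satisfy a certain differential equation.

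\subsection*{The statement}

We answer this question for every number of terms and for all critical exponents.

\begin{thmintro}\label{thm:main}
Let $k\geq 3$. If non-constant entire functions $f_1,\ldots,f_k$ satisfy \eqref{eq:fermat}, then
\[ \frac{1}{n_1}+\ldots+\frac{1}{n_k}>\frac{1}{k-1}. \]
In particular, $f_1^n+\ldots+f_k^n=1$ implies $n<k^2-k$.
\end{thmintro}

No growth condition is imposed on the $f_j$. As a consequence we also settle the critical case of Waring's problem for entire functions, as studied in \cite{Hay}.

\begin{thmintro}\label{thm:waring}
Let $k\geq 3$ and $n\geq k^2-k$. Then $z$ is not a sum of $k$ $n$-th powers of entire functions.
\end{thmintro}

\begin{remintro}
The case $k=3$, $n=6$ was announced by Ng and Yeung in the preprint \cite{NY}, using jet differentials. The later paper \cite{GIK} treats it as open, and we do not use \cite{NY}. For $k\geq 4$ we know of no earlier proof or announcement. Solutions with $k=3$ exist for all $n\leq 5$ (see \cite{GT}\cite{GH}), so there the bound is optimal. For $k\geq 4$ we do not determine the largest $n$ for which a solution exists.
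\end{remintro}

\subsection*{Motivation}

Cartan's argument divides the Wronskian of the $f_j^{n_j}$ by the powers of the $f_j$ that it visibly contains. The quotient $\Delta$ is entire. If \eqref{eq:toda} fails, $\Delta$ is forced to vanish. For critical exponents the gain and the loss cancel, and $\Delta$ is merely bounded by logarithmic derivatives.

For $k\geq 3$ this last bound can be improved by a small power. The Nevanlinna characteristic does not see the improvement. But it means that the solution degenerates on small discs, and we can pass to a limit over a non-archimedean field. Such a field has derivations of its own, and they respect \eqref{eq:fermat}. With several derivations one can form Wronskians of order $k-2$ in place of $k-1$, as for holomorphic maps of rank at least two \cite{Fuj}. This gains one more factor of each $f_j$. The derivations have no meaning for complex functions, so the main work is to bring this gain back to the complex plane. We do so by a maximum principle.

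Several tools are borrowed. Subharmonic limits in value distribution theory go back to Eremenko and Sodin \cite{ES}. Robinson's field was used for degenerations of rational maps by Luo \cite{Luo}. The reductions in \S\ref{S:hahn} are in the spirit of limit linear series \cite{EH}. In \S\ref{S:global} we use a rescaling as in \cite{Zal} and a touching disc as in the theorem of Clunie and Hayman \cite{CH}.

\subsection*{Plan of the paper}

In \S\ref{S:wronskian} we prove the improved bound for $\Delta$. In \S\ref{S:hahn} we study solutions in power series over a Hahn field and obtain the additional zeros. This is used in \S\ref{S:mean} to prove a mean value inequality for degenerate holomorphic solutions. In \S\ref{S:global} we deduce a Harnack inequality and prove Theorems \ref{thm:main} and \ref{thm:waring}. In \S\ref{S:examples} we give examples showing the limits of the statement. Appendix \ref{A:robinson} collects what we need about Robinson's field.

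\section{The reduced Wronskian}\label{S:wronskian}

Until the proof of the main theorem we fix $k\geq 3$ and exponents with $\sum 1/n_j=1/(k-1)$. Then $n_j\geq k$ for all $j$. We write $w=\binom{k}{2}$, and $D(z,r)$ is the open disc with center $z$ and radius $r$. The letters $c,C$ denote positive constants.

\begin{defi}\label{defi:basic}
For a solution of \eqref{eq:fermat} put $F_0=1$ and $F_j=f_j^{n_j}$. Let $W$ be the Wronskian of $F_1,\ldots,F_k$, and define
\[ \Delta=\frac{W}{\prod_jf_j^{n_j-k+1}},\qquad Q=\prod_jf_j^{n_j-k+2}. \]
For a holomorphic solution define further
\[ u=\log\max_{0\leq j\leq k}|F_j|,\qquad U(z,r)=\sup_{D(z,r)}u, \]
\[ Y(z,r)=U(z,r)+(k-1)\log^+\frac{1}{r^w|\Delta(z)|}. \]
\end{defi}

The function $u$ is subharmonic and non-negative. Any $k$ of the functions $F_0,\ldots,F_k$ have Wronskian $\pm W$. The \textit{reduced Wronskian} $\Delta$ is a differential polynomial, homogeneous of degree $k-1$ in each $f_j$. The substitution $z\mapsto a+rz$ multiplies it by $r^w$, so $Y$ is invariant under affine changes of coordinate.

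\subsection{A pointwise estimate}

\begin{lem}\label{lem:pointwise}
There are constants $C$ and $0<\beta<1$ such that every holomorphic solution with $W\not\equiv 0$ satisfies $|\Delta|\leq C\Lambda^{w-\beta}$, where $a_j=F_j'/F_j$ and
\[ \Lambda=1+\sum_{j=1}^k\sum_{i=0}^{k-1}|a_j^{(i)}|^{2/(i+2)}. \]
\end{lem}

\begin{proof}
We work at a point where no $f_j$ vanishes. For $m\leq k$ we have $F_j^{(m)}/F_j=a_j^m+O(\Lambda^{m-1/2})$. Put $y_j=e^{-u}F_j$ and $b_j=a_j/\Lambda$ for $j\geq 1$, and put $y_0=-e^{-u}$, $b_0=0$. These numbers are bounded by $1$. Differentiating \eqref{eq:fermat} gives
\[ s_m:=\sum_{j=0}^ky_jb_j^m=O(\Lambda^{-1/2}),\qquad 0\leq m\leq k. \]
Choose $l$ with $|y_l|=1$ and let $V_l$ be the Vandermonde determinant of the $b_j$ with $j\neq l$. Computing $W$ from the $F_j$ with $j\neq l$, we get
\begin{equation}\label{eq:vand}
\Lambda^{-w}|\Delta|=|V_l|\prod_{j=1}^k|y_j|^{(k-1)/n_j}+O(\Lambda^{-1/2}).
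\end{equation}

We claim that the polynomial $y_1\cdots y_kV_l$ vanishes wherever $s_0,\ldots,s_k$ vanish. At such a point, the sum of the $y_j$ belonging to any given value of $b_j$ is zero. If $y_1\cdots y_k\neq 0$, each $b_j$ with $j\geq 1$ therefore equals some $b_i$ with $i\neq j$. If also $V_l\neq 0$, this forces $b_j=b_l$ for all $j\notin\{0,l\}$. As $k\geq 3$, there are at least two such $j$, contradicting $V_l\neq 0$.

By the Nullstellensatz a power of $y_1\cdots y_kV_l$ lies in the ideal generated by the $s_m$. Hence $y_1\cdots y_kV_l=O(\Lambda^{-c})$, and the lemma follows from \eqref{eq:vand}.
\end{proof}

\subsection{Growth on large discs}

\begin{lem}\label{lem:growth}
Put $\beta_0=\beta/(2w+2)$ and consider an entire solution with $W\not\equiv 0$. There is a sequence $R\to\infty$ such that the solutions $f_j(Rz)$ have the following properties, where
\[ T=U(0,1)\to\infty,\qquad\eta=(\log T)^{-2},\qquad\ell=T^{-1+\beta_0}. \]
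\begin{enumerate}
\item $\ell^w|\Delta|\leq T^{-\beta_0}$ on $D(0,1+2\eta)$.
\item $Y(z,T^{-8})\leq u(z)+T^{o(1)}$ on $D(0,1+2\eta)$, outside a set of area at most $T^{-10}$.
\item $Y(z,T^{-1})=O(\log T)$ for some $z\in D(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
There are arbitrarily large $R$ with $U(0,1+6\eta)\leq 2T$. Otherwise, replacing $R$ repeatedly by $(1+6\eta)R$ would double $T$ in each step while $R$ stays bounded. We use such $R$.

The means of $\log|f_j|$ and $\log|\Delta|$ over the unit circle are bounded below independently of $R$. By the Poisson--Jensen formula, $f_j$ has at most $T^{1+o(1)}$ zeros $p$ in $D(0,1+5\eta)$, and
\begin{equation}\label{eq:logder}
|a_j^{(i)}(z)|\leq T^{1+o(1)}+C\sum_p|z-p|^{-i-1}\qquad\text{on }D(0,1+4\eta).
\end{equation}
Since $2/(i+2)\leq 1$ and $2(i+1)/(i+2)<2$, the integral of $\Lambda$ over this disc is at most $T^{1+o(1)}$. The function $|\Delta|^{1/(w-\beta)}$ is subharmonic and bounded by $C\Lambda$. So $|\Delta|\leq T^{w-\beta+o(1)}$ on $D(0,1+3\eta)$, which gives (1).

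Fix a point $z_*$ at which the original $\Delta$ does not vanish. After rescaling, $|\Delta(z_*/R)|=cR^w$. Hence $R\leq T$ for large $R$, and $z=z_*/R$ satisfies (3).

Now apply the Poisson--Jensen formula to $\Delta$. It has at most $T^{o(1)}$ zeros in $D(0,1+\frac52\eta)$, and $\log|\Delta|\geq -T^{o(1)}$ at all points of $D(0,1+2\eta)$ at distance at least $T^{-6}$ from them. If $z$ also has distance at least $T^{-6}$ from the zeros of the $f_j$, then $U(z,T^{-8})\leq u(z)+1$ by \eqref{eq:logder}. This proves (2).
\end{proof}

\section{Solutions over a Hahn field}\label{S:hahn}

Let $\Bbbk$ be an algebraically closed field containing $\mathbb{C}$. Let $K=\Bbbk((t^{\mathbb{R}}))$ be the field of Hahn series, with $|t^\gamma|=e^{-\gamma}$. We use two derivations of $K$. The first is $\vartheta=t\,d/dt$. The second, $\partial$, is the coefficientwise extension of a derivation of $\Bbbk$ whose field of constants is $\Qbar$. To obtain one, index a transcendence basis of $\Bbbk$ as $(x_{i,m})_{i\in I,m\in\mathbb{N}}$ and set $\partial x_{i,m}=x_{i,m+1}$. Neither derivation increases absolute values.

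\subsection{Norms}

Let $\mathcal{B}\subset K[[X]]$ be the ring of series $g=\sum g_iX^i$ with bounded coefficients. It has the multiplicative norm $\|g\|=\sup|g_i|$. The derivations $\vartheta$ and $\partial$ act on the coefficients, and Wronskians are taken with respect to $\partial_X$. None of these three derivations increases the norm.

If $\|g\|=|t^\gamma|$, let $\bar g\in\Bbbk[[X]]$ be the reduction of $t^{-\gamma}g$. It is non-zero exactly if $g$ has finitely many zeros in $\{|X|<1\}$, and then their number is the order of $\bar g$. A \textit{closed disc} is a set $\{|X-x|\leq|y|\}$ with $|x|<1$ and $0<|y|<1$. Norm and reduction on this disc are defined by the substitution $X\mapsto x+yX$. There $\bar g$ is a polynomial, and its degree is the number of zeros in the disc.

Consider a solution of \eqref{eq:fermat} in $\mathcal{B}$ with $W\neq 0$. Put $V=\Qbar^k\subset V_K=K^k$ and identify $(c_j)\in V_K$ with $\sum c_jF_j$. This defines a norm on $V_K$, and one more for each closed disc. Each subspace of $V_K$ has an orthonormal basis, because $K$ is spherically complete and $|K^\times|=\mathbb{R}_{>0}$.

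\begin{lem}\label{lem:norm}
Suppose that $W$ has fewer than $M$ zeros.
\begin{enumerate}
\item Each $g\in V_K$ satisfies $\|g\|=\max_{i\leq M+k}|g_i|$.
\item The Wronskian of an orthonormal family in $V_K$ has norm $1$.
\end{enumerate}
\end{lem}

\begin{proof}
On a closed disc the reductions of the elements of $V_K$ span a $k$-dimensional space of polynomials. Let $d_1<\ldots<d_k$ be the degrees that occur. Its Wronskian is a multiple of $\bar W$ and has degree $\sum d_a-w<M$. So $d_k\leq M+k$. Exhausting the open disc by closed discs centered at $0$ gives (1). By (1), an orthonormal family has linearly independent reductions. Their Wronskian is non-zero since $\Bbbk$ has characteristic zero. This gives (2).
\end{proof}

By (2), the norm of the Wronskian of given vectors depends only on the norm on $V_K$. If the latter changes by a factor of at most $\Gamma\geq 1$, the former changes by a factor of at most $\Gamma^k$.

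\begin{defi}
Taking the minimum over all bases $e_1,\ldots,e_k$ of the $\Qbar$-vector space $V$, put
\[ \Psi=\min\sum_a\log\|e_a\|,\qquad\Theta=\Psi-\log\|Q\|,\qquad\mathsf{u}=\log\max_{0\leq j\leq k}\|F_j\|. \]
We use the same notation on closed discs.
\end{defi}

The absolute value is trivial on $\Qbar$. So the balls $\{\|e\|\leq\lambda\}$ form a flag of subspaces of $V$, and the minimum is attained by any basis adapted to this flag.

\begin{lem}\label{lem:theta}
We have $\log\|\Delta\|\leq\Theta+\mathsf{u}/(k-1)\leq 0$.
\end{lem}

\begin{proof}
Put $\mathsf{q}=\sum_j\log\|f_j\|$, so that $\mathsf{q}\leq\mathsf{u}/(k-1)$. For the lower bound use $\Psi\geq\log\|W\|=\log\|\Delta\|+\log\|Q\|-\mathsf{q}$. For the upper bound take the basis obtained from $F_0,\ldots,F_k$ by omitting an element of largest norm. It gives $\Theta\leq(k-2)\mathsf{q}-\mathsf{u}$.
\end{proof}

\begin{defi}
The \textit{standard norm} on $V_K$ is $\max|c_j|$. A solution in $\mathcal{B}$ is \textit{finite} if $W$ has finitely many zeros. A finite solution is \textit{degenerate} if its norm is not standard, neither on the open disc nor on any closed disc.
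\end{defi}

\subsection{A product of Wronskians}

We express $\Psi$ through a series that involves differentiation in $X$ only. It will therefore have a counterpart for complex functions.

\begin{con}\label{con:B}
Consider a finite solution. Let $\lambda_\alpha=e^{-\gamma_\alpha}$, $1\leq\alpha\leq p$, be the distinct values of the norm on $V\setminus\{0\}$, in any order. Split the flag of balls as $V=\bigoplus V_\alpha$, so that all non-zero elements of $V_\alpha$ have norm $\lambda_\alpha$.

Fix $\alpha$, put $r=r_\alpha=\dim V_\alpha$ and write a basis of $V_\alpha$ as a vector $\mathbf{e}\in\mathcal{B}^r$. Let $L_0\subseteq\Bbbk^r$ be the span of the Taylor coefficients of $\bar{\mathbf{e}}$. Equivalently, $L_0$ is the annihilator of $\{c\in\Bbbk^r:\|c\cdot\mathbf{e}\|<\lambda_\alpha\}$. Define subspaces
\[ L_{-1}=0,\qquad L_j=L_{j-1}+\partial L_{j-1}\quad(j\geq 1). \]
They increase strictly until they reach a $\partial$-stable subspace. Its reduced echelon basis is constant, so it is defined over $\Qbar$. It equals $\Bbbk^r$, because the entries of $\bar{\mathbf{e}}$ are linearly independent over $\Qbar$.

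The operator $\partial^j$ induces a $\Bbbk$-linear surjection $\pi_j:L_0\to L_j/L_{j-1}$. Choose bases of these quotients and a linear projection $\pi:\Bbbk^r\to L_0$. Define
\[ B_\alpha=\prod_j\operatorname{Wr}(\pi_j\pi\mathbf{e}),\qquad B=\prod_\alpha B_\alpha, \]
where $\operatorname{Wr}$ is the Wronskian of the entries of a vector. Thus $B$ is a product of Wronskians of elements of $V_K$, and the sizes of these Wronskians add up to $k$. The total number $w_B$ of differentiations in $B$ is at most $w$. Apart from the choices made, these elements depend only on the norm on $V_K$.
\end{con}

Let $\mathcal{D}_\alpha$ be the set of the $r$ operators $\partial_X^i\partial^j$ with $0\leq i<\dim L_j/L_{j-1}$. For $\mathbf{g}\in L_0\otimes\mathcal{B}$ the vector $\partial_X^i\partial^j\mathbf{g}$ lies in $L_j\otimes\mathcal{B}$, and its class modulo $L_{j-1}$ is $\partial_X^i\pi_j\mathbf{g}$. Hence, up to a factor in $\Bbbk^\times$,
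\begin{equation}\label{eq:block}
B_\alpha=\det(D\pi\mathbf{e})_{D\in\mathcal{D}_\alpha}.
\end{equation}

\begin{lem}\label{lem:stable}
We have $\log\|B\|=\Psi$. Moreover, there is $\eps>0$ with the following property. If the norm of a second finite solution differs from the given one by a factor of at most $e^\eps$, then the same expression $B$, evaluated on the second solution, satisfies $\log\|B\|\leq\Psi$.
\end{lem}

\begin{proof}
The entries of $\pi_j\bar{\mathbf{e}}$ are linearly independent over $\Bbbk$. So $\|B_\alpha\|=\lambda_\alpha^r$, proving the first statement.

For the second solution, $\|B_\alpha\|\geq\lambda_\alpha^re^{-k\eps}$ by Lemma \ref{lem:norm}. The entries of $\mathbf{e}$ have norm at most $\lambda_\alpha e^\eps$. Those of $\mathbf{e}-\pi\mathbf{e}$ have norm at most $\lambda_\alpha e^{\eps-c}$, with $c$ independent of $\eps$. For small $\eps$, \eqref{eq:block} therefore gives
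\[ \|B_\alpha\|=\|\det(D\mathbf{e})_{D\in\mathcal{D}_\alpha}\|. \]
The operators $D$ are $\Qbar$-linear and do not increase norms. So $\|B_\alpha\|\leq\prod_a\|e_a\|$ for every basis $(e_a)$ of $V_\alpha$. In particular, all non-zero elements of $V_\alpha$ have norm $\lambda_\alpha e^{O(\eps)}$. For small $\eps$ these ranges are disjoint for different $\alpha$. Then $\Psi$ is attained by a union of bases of the $V_\alpha$, and the statement follows.
\end{proof}

\subsection{Counting zeros}

\begin{prop}\label{prop:zeros}
For a degenerate solution, $B$ has at least as many zeros as $Q$.
\end{prop}

\begin{proof}
We use the following observation. Apply $k$ differential operators of order at most $k-2$, formed from $\partial_X$, $\partial$ and $\vartheta$, to a basis of $V$. Then the determinant is divisible by $Q$ in $\mathcal{B}$. Indeed, up to a factor in $\Qbar^\times$ it can be computed in the basis $F_1,\ldots,F_k$, and there the $j$-th column is divisible by $f_j^{n_j-k+2}$.

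Consider the $k$ operators
\[ \prod_{\alpha'<\alpha}(\vartheta-\gamma_{\alpha'})\circ D,\qquad 1\leq\alpha\leq p,\quad D\in\mathcal{D}_\alpha, \]
and apply them to the chosen bases of the $V_\alpha$. Divide the columns belonging to $V_\alpha$ by $t^{\gamma_\alpha}$ and reduce. On these columns $\vartheta$ acts as multiplication by $\gamma_\alpha$. So the reduced matrix is block triangular, and by \eqref{eq:block} its determinant is a non-zero constant times $\bar B$. If all the operators have order at most $k-2$, then $\bar Q$ divides $\bar B$ and we are done.

The operators in $\mathcal{D}_\alpha$ have order at most $r_\alpha-1$, and at most $r_\alpha-2$ if $2\leq\dim L_0<r_\alpha$. If $2\leq p<k$, we number the $V_\alpha$ so that $r_1\geq 2$, and the condition holds. It also holds if $p=1$ and $2\leq\dim L_0<k$. If $p=1$ and $\dim L_0=1$, all $\bar F_j$ are proportional to $\bar F_0=1$, so $Q$ has no zeros. If $p=1$ and $\dim L_0=k$, the norm is standard, which is excluded. It remains to treat $p=k$.

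Call a closed disc \textit{split} if $V$ has a basis $e_1,\ldots,e_k$ whose norms $e^{-\gamma_\alpha}$ on this disc are distinct. Write $d_\alpha=\deg\bar e_\alpha$. If $p=k$, then $B$ is a constant times $\prod e_\alpha$, and all sufficiently large closed discs are split. So it suffices to prove that every split disc satisfies
\begin{equation}\label{eq:split}
\sum_\alpha d_\alpha\geq\deg\bar Q.
\end{equation}

Suppose first that $d_\alpha=\kappa\log\|e_\alpha\|$ for some real $\kappa$ and all $\alpha$. Each $F_j$ has the norm and the degree of one of the $e_\alpha$, so $\sum d_\alpha-\deg\bar Q=\kappa\Theta$. If $\kappa>0$, then $\mathsf{u}>0$. By Lemma \ref{lem:theta}, in this situation \eqref{eq:split} fails if and only if $\kappa>0$.

Now take a split disc on which \eqref{eq:split} fails, with $\sum d_\alpha$ minimal. Let $R_s\subseteq\Bbbk(X)^k$ be the $\Bbbk(X)$-span of the vectors $(\gamma_\alpha^j\,\partial_X^i\bar e_\alpha)_\alpha$ with $i+j\leq s$. These spaces increase strictly until they become stationary, and then they are everything, since the $\gamma_\alpha$ are distinct. If $\dim R_1=3$, then $\dim R_{k-2}=k$. In that case some $k$ of the operators $\partial_X^i\vartheta^j$ with $i+j\leq k-2$ give a reduced determinant that is non-zero of degree at most $\sum d_\alpha$. It is divisible by $\bar Q$, contrary to our assumption.

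So $\dim R_1=2$, that is, $\bar e_\alpha'/\bar e_\alpha=a+b\gamma_\alpha$ with $a,b\in\Bbbk(X)$. Because $1\in V$, there is an $\alpha$ with $\gamma_\alpha=0$ and $\bar e_\alpha$ constant. Hence $a=0$. Taking residues, we see that the orders of the $\bar e_\alpha$ at any point of $\mathbb{P}^1(\Bbbk)$ are proportional to the $\log\|e_\alpha\|$. At infinity this gives $d_\alpha=\kappa\log\|e_\alpha\|$, and we know that $\kappa>0$.

Take a zero of some $e_\alpha$ as the center of the disc and multiply the radius by $s<1$. For $s$ close to $1$ the smaller disc is split, and its degrees are the orders of the $\bar e_\alpha$ at the center. They are again proportional to the logarithms of the norms, with a positive factor. So \eqref{eq:split} fails there, and by minimality the degrees are still $d_\alpha$. Thus
\[ \log\|e_\alpha\|=d_\alpha(\kappa^{-1}+\log s) \]
on the smaller disc. If this formula holds on an interval $[s_0,1]$ with $s_0>e^{-1/\kappa}$, the same argument applies at $s_0$ and extends the interval. So it holds for $s=e^{-1/\kappa}$. On that disc the $e_\alpha$ have norm $1$ and distinct degrees, so the norm is standard. This is a contradiction.
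\end{proof}

\section{A mean value inequality}\label{S:mean}

The following statement reverses the mean value inequality for $u$, up to the correction contained in $Y$.

\begin{prop}\label{prop:mean}
For each $\eps>0$ there is $N_0$ with the following property. Let $N\geq N_0$ and consider a holomorphic solution on $D(0,1)$ with $u\leq N$. Suppose that $Y(z,r)\geq\eps N$ for all discs $D(z,r)\subseteq D(0,1)$. Then
\[ \frac{1}{2\pi}\int_0^{2\pi}u\big(\tfrac34e^{i\theta}\big)\,d\theta\leq Y(0,r)+\eps N\qquad\text{for all }0<r\leq 1. \]
\end{prop}

The proof occupies this section. Assume that for some $\eps$ there is a sequence of counterexamples with $N\to\infty$, each with its radius $r$. We use the conventions of Appendix \ref{A:robinson}. In particular, points and functions are sequences, limits are taken along an ultrafilter, and $K$ is Robinson's field for the sequence $N$. The Taylor series of $g(z+\rho X)$ defines an element $g_{z,\rho}\in\mathcal{B}$.

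\subsection{Marked points}

We have $Y(0,r)\leq N$, so $r^w|\Delta(0)|\geq e^{-N}$ and $r\geq e^{-O(N)}$. Thus the solution $((f_j)_{0,r})_j$ in $\mathcal{B}$ has $\Delta(0)\neq 0$. Then none of its entries is zero, so it has $W\neq 0$. Evaluating at a sufficiently small general element of $K$, we find a point $z_1$ with
\[ |z_1|=o(r),\qquad|\Delta(z_1)|=|\Delta(0)|e^{o(N)},\qquad|W(z_1)|\geq e^{-O(N)}. \]
Let $Z$ be the set of zeros of $W$ in $|z|\leq 15/16$, counted with multiplicity. By Jensen's formula
\[ \sum_{p\in Z}\log\frac{2}{|p-z_1|}\leq C_0N. \]
In particular $Z$ has $O(N)$ elements.

\begin{con}
Fix a large integer $M$. For each $p\in Z$ take the smallest closed disc with center $p$ that contains at least $M$ points of $Z$, if there is one. Going through these discs by increasing radius, select those that are disjoint from all discs selected before. In each selected disc mark a point of $Z$ farthest from $z_1$. Mark also the point $z_1+r/2$. Let $S$ be the set of marked points, and put
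\[ \rho(z)=\min_{s\in S}\frac{|z-s|}{2},\qquad\Pi(z)=\prod_{s\in S}\frac{|z-s|}{2}. \]
\end{con}

If $D(z,R)$ contains $M$ points of $Z$, there is a marked point within distance $7R$ of $z$. Hence
\begin{equation}\label{eq:few}
D(z,\rho(z)/4)\text{ contains fewer than $M$ points of $Z$.}
\end{equation}
By the choice of the marked points,
\begin{equation}\label{eq:test}
\Pi(z_1)/\rho(z_1)\geq e^{-C_0N/M},\qquad e^{-C_0N/M}\,r/4\leq\rho(z_1)\leq r/4.
\end{equation}

From now on all points lie in $|z|\leq 9/10$. Let $A(z)$ be the matrix with entries $\rho(z)^iF_j^{(i)}(z)/i!$ for $0\leq i\leq M+k$ and $1\leq j\leq k$. Let $m_i(z)$ be the largest modulus of an $i\times i$ minor of $A(z)$. Define
\[ \phi_0=\frac1N\log\frac{\Pi}{\rho},\qquad\phi_{k+1}=\frac1N\log\Pi,\qquad\phi_i=\frac1N\log m_i+k(M+k)\phi_0\quad(1\leq i\leq k). \]
All these functions are subharmonic and uniformly bounded above, and $\phi_0\leq 0$. Indeed, $\Pi/\rho$ is a maximum of moduli of polynomials. Each minor is $\rho^a$ times a holomorphic function with $a\leq k(M+k)$, and $\log\rho=N(\phi_{k+1}-\phi_0)$.

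\begin{defi}
A point $z$ is \textit{regular} if all $\phi_i(z)$ have finite limits. We then consider the solution $((f_j)_{z,\rho(z)})_j$ in $\mathcal{B}$ and write $\|\cdot\|_z$, $\Psi(z)$, $\Theta(z)$ for its invariants.
\end{defi}

\begin{lem}\label{lem:regular}
The solution at a regular point $z$ is degenerate, and its norm is $\|c\|_z=\lim|A(z)c|^{1/N}$.
\end{lem}

\begin{proof}
The matrix $A(z)$ has rank $k$ over $K$, so the Wronskian is non-zero. It has fewer than $M$ zeros by \eqref{eq:few}. Lemma \ref{lem:norm} gives the formula for the norm.

Suppose that the norm is standard on a closed disc of radius $s$. On that disc $\|F_j\|=1$ for all $j$ and $s^w\|\Delta\|=1$. Choose a point of the disc at which $\Delta$ attains its norm, and let $z'$ be the corresponding complex point. Then $Y(z',\rho(z)s^N)=o(N)$, against the hypothesis. If the norm is standard on the open disc, the same argument with $s$ close to $1$ gives $Y(z',\rho(z)s^N)<\eps N$.
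\end{proof}

\subsection{Variation of the norm}

Fix a regular point $z_0$ with $|z_0|\leq 3/4$. For $0<\eps_1\leq 1$ let $G(\eps_1)$ be the connected component containing $z_0$ of
\[ \{z:\ |z|<7/8,\ |\phi_i(z)-\phi_i(z_0)|<\eps_1\text{ for all }i\}. \]
This is a sequence of plane domains.

\begin{lem}\label{lem:variation}
There is a sequence $\delta=e^{-o(N)}$ with $\delta\leq N^{-2}$ such that the following holds.
\begin{enumerate}
\item For $z\in\overline{G(1)}$ and $|z'-z|\leq\delta\rho(z)$, the norms $|A(z)c|$ and $|A(z')c|$ on $\mathbb{C}^k$ differ by a factor $e^{o(N)}$, uniformly.
\item For $z\in\overline{G(\eps_1)}$, the norms $|A(z)c|$ and $|A(z_0)c|$ differ by a factor of at most $e^{C\eps_1N}$, with $C$ independent of $\eps_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix an integer $m\geq 1$. If $z$ is regular and $|z'-z|\leq e^{-N/m}\rho(z)$, the series at $z'$ arise from those at $z$ by a substitution $X\mapsto x+yX$ with $|x|<1=|y|$. This preserves norms. By Lemma \ref{lem:norm}, the two norms on $\mathbb{C}^k$ differ by a factor of at most $e^{N/m}$. The bound is uniform for $z\in\overline{G(1)}$, since a sequence of exceptions would itself be such a pair of points. Now let $m$ tend to infinity slowly enough and put $\delta=e^{-N/m}$.

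(2) On $\overline{G(\eps_1)}$ we have $\rho\geq e^{-O(N)}$. Using dyadic annuli around the marked points, we can cover this set by $O(|S|N\delta^{-2})=e^{o(N)}$ discs $D(z,\delta\rho(z)/10)$ with centers in it. By connectedness, any two of its points are joined by a chain of $L=e^{o(N)}$ of its points in which (1) applies to each step.

Let $\sigma_1\geq\ldots\geq\sigma_k$ be the singular values of $A(z_0)$. Along the chain, the singular values of $A(z)$ differ from these by a factor of at most $\Gamma=e^{C\eps_1N}$. Fix $c\in\mathbb{C}^k$. Let $y_j$ be $\sigma_j$ times the length of the orthogonal projection of $c$ to the span of the first $j$ singular vectors of $A(z)$. Then $\max y_j$ and $|A(z)c|$ differ by a factor of at most $C\Gamma$.

By (1), the $l$-th singular vector at one point of the chain has inner product at most $\Gamma^3\sigma_l/\sigma_i$ with the $i$-th singular vector at the next point. So the values $y_j'$ at the next point satisfy
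\[ y_j'\leq y_j+k\Gamma^3\sum_{l>j}y_l. \]
This recursion is unipotent. After $L$ steps, $\max y_j$ has grown by a factor of at most $(CL\Gamma^3)^k$. Running through the chain in both directions proves (2).
\end{proof}

Apply Construction \ref{con:B} to the solution at $z_0$, and represent the resulting elements of $V_K$ by sequences in $\mathbb{C}^k$. Then $B$ becomes a sequence of holomorphic functions on $D(0,1)$. At a regular point $z$, the series $\rho(z)^{w_B}B_{z,\rho(z)}$ is the expression $B$ evaluated on the solution at $z$. It is non-zero for $z=z_0$, so $B$ has $O(N)$ zeros in $|z|\leq 15/16$.

\begin{lem}\label{lem:barrier}
Let $\eps_1$ be small and $G=G(\eps_1)$. There is a holomorphic function $H$ on a neighborhood of $\overline G$ such that
\begin{equation}\label{eq:barrier}
\lim\frac1N\log\big(\rho(\zeta)^{w_B}|H(\zeta)|\big)\leq\Theta(\zeta)
\end{equation}
for all $\zeta\in\overline G$. Moreover, the left hand side equals $\Theta(z_0)$ at all points of some circle around $z_0$ that bounds a disc in $G$.
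\end{lem}

\begin{proof}
Call a zero of $Q$ \textit{relevant} if it lies in $D(z,\delta\rho(z))$ for some $z\in\overline G$. We claim that for small $\eps_1$ there is an injection $p\mapsto p'$ from the relevant zeros of $Q$ to the zeros of $B$, both counted with multiplicity, such that $p'\in D_p:=D(p,\delta^4\rho(p))$.

If not, Hall's marriage theorem gives a set $P$ of relevant zeros such that $\bigcup_{p\in P}D_p$ contains fewer than $|P|$ zeros of $B$. We may assume that this union is connected. As $Q$ divides $W^2$, \eqref{eq:few} then gives $|P|<2M$. Suppose that this happens for arbitrarily small $\eps_1$. By Lemma \ref{lem:variation} and saturation, there is such a set $P$ consisting of regular points with $\|\cdot\|_p=\|\cdot\|_{z_0}$. At each of them $B$ is a valid outcome of Construction \ref{con:B}, so Proposition \ref{prop:zeros} applies by Lemma \ref{lem:regular}.

Divide $P$ into classes, putting $p$ and $q$ together if $|p-q|\leq e^{-cN}\rho(p)$ for some $c>0$. By Proposition \ref{prop:zeros}, for small $c$ the disc $D(p,e^{-cN}\rho(p))$ contains at least as many zeros of $B$ as the class of $p$ has elements. These discs are disjoint for different classes, and they lie in the $D_p$ because $\delta=e^{-o(N)}$. This contradicts the choice of $P$ and proves the claim.

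With the product taken over the relevant zeros, define
\[ H(\zeta)=\frac{B(\zeta)}{Q(\zeta)}\prod_p\frac{\zeta-p}{\zeta-p'}. \]
For each $z\in\overline G$ this is holomorphic on $D(z,\delta\rho(z))$. Choose a circle around $z$ with radius between $\delta\rho(z)/4$ and $\delta\rho(z)/2$ that has distance at least $\delta^2\rho(z)$ from the $O(N)$ zeros of $BQ$. At a point $\zeta$ of this circle each factor of the product is $1+O(\delta^2)$, so the product tends to $1$. The series of $B$ and $Q$ at $\zeta$ have no zeros, so their norms are the absolute values of their constant terms. Also $\|\cdot\|_\zeta=\|\cdot\|_z$. Hence on this circle the left hand side of \eqref{eq:barrier} equals $\log\|B\|_z-\log\|Q\|_z$.

By Lemmas \ref{lem:stable} and \ref{lem:variation}, this number is at most $\Theta(z)$ if $\eps_1$ is small, with equality for $z=z_0$. The maximum principle for $H$ gives \eqref{eq:barrier} at the center $z$.
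\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Let $\hat u$ be the subharmonic function obtained by replacing $u$ on $D(0,3/4)$ with its Poisson integral. Put $\chi(x)=x+e^x$ and fix a small $\tau>0$. For regular points with $|z|\leq 7/8$ define
\[ \Xi(z)=\Theta(z)+\lim\Big(w\phi_0(z)+\frac{\hat u(z)}{(k-1)N}+\tau\sum_{i=0}^{k+1}\chi(\phi_i(z))\Big). \]
By Lemma \ref{lem:theta}, $\Xi$ is bounded above and
\begin{equation}\label{eq:outer}
\Xi(z)\leq C_1\tau\qquad\text{for }|z|\geq 3/4.
\end{equation}
Here $C_1$ depends on $M$, but not on $\tau$.

The point $z_1$ is regular. The lower bound in Lemma \ref{lem:theta} and \eqref{eq:test} give
\[ \Theta(z_1)\geq-\lim\frac{Y(0,r)}{(k-1)N}-\frac{wC_0}{M}. \]
We have $\hat u(z_1)=\hat u(0)+o(N)$, and $\hat u(0)>Y(0,r)+\eps N$ by assumption. After increasing $C_1$, we get
\[ \Xi(z_1)\geq\frac{\eps}{k-1}-\frac{2wC_0}{M}-C_1\tau. \]
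Choose first $M$ and then $\tau$ such that $\Xi(z_1)>C_1\tau$.

The supremum of $\Xi$ is attained. Indeed, the $\phi_i$ are bounded below on $\{\Xi\geq 0\}$. Further, $\Psi$ is a minimum over the countably many bases of $V$. By Lemma \ref{lem:regular}, a lower bound for $\Xi(z)$ thus amounts to countably many inequalities between complex quantities, and saturation applies. Let $z_0$ be a point where the supremum is attained. By \eqref{eq:outer} we have $|z_0|<3/4$.

Take $G$ and $H$ from Lemma \ref{lem:barrier}. Let $\chi_i$ be the affine function tangent to $\chi$ at $\phi_i(z_0)$. It is increasing, so
\[ b=\frac1N\log|H|+w_B\phi_{k+1}+(w-w_B)\phi_0+\frac{\hat u}{(k-1)N}+\tau\sum_i\chi_i(\phi_i) \]
is subharmonic near $\overline G$. By \eqref{eq:barrier} and the strict convexity of $\chi$,
\[ \lim b(z)\leq\Xi(z)-c\tau\sum_i\lim\big(\phi_i(z)-\phi_i(z_0)\big)^2\qquad\text{for }z\in\overline G. \]
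At a point of $\partial G$, either $|z|=7/8$ or one of the differences has modulus $\eps_1$. Therefore
\[ \lim\max_{\partial G}b\leq\max\{C_1\tau,\ \Xi(z_0)-c\tau\eps_1^2\}<\Xi(z_0). \]

On the other hand, $b-\frac1N\log|H|$ is subharmonic. So at some point $\zeta$ of the circle from Lemma \ref{lem:barrier} it is at least as large as at $z_0$. At this point $\lim b(\zeta)\geq\Xi(z_0)$. This contradicts the maximum principle for $b$ on $G$.
\end{proof}

\section{Entire solutions}\label{S:global}

Suppose that there is an entire solution with $W\not\equiv 0$. Rescale it as in Lemma \ref{lem:growth}, with $T$ large. All constants in this section are independent of $T$. On $D(0,1+\frac32\eta)$ define
\[ \psi=-\log(\ell^w|\Delta|),\qquad v(z)=\inf_{0<r\leq\ell}Y(z,r). \]
The function $\psi$ is superharmonic, and $\psi\geq\beta_0\log T$. For $r\leq\ell$ we have
\begin{equation}\label{eq:Y}
Y(z,r)=U(z,r)+(k-1)\big(\psi(z)+w\log(\ell/r)\big).
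\end{equation}
So $v$ is continuous with values in $(0,\infty]$, and $v\geq u+\beta_0\log T$. By Lemma \ref{lem:growth},
\begin{equation}\label{eq:vu}
v\leq u+T^{o(1)}\qquad\text{outside a set of area at most }T^{-10}.
\end{equation}

\subsection{A Harnack inequality}

\begin{defi}
A disc $D(a,R)\subseteq D(0,1+\frac32\eta)$ is \textit{admissible} if $R\leq\ell$, or if $v\geq(\log T)^2$ on it.
\end{defi}

\begin{lem}\label{lem:super}
Fix $C$. Let $D(a,R)$ be admissible, with $v(a)<\infty$, and suppose that $u\leq Cv(a)$ and $v\geq v(a)/C$ on it. Then the mean of $u$ over $|z-a|=3R/4$ is at most $(1+o(1))v(a)$, uniformly as $T\to\infty$.
\end{lem}

\begin{proof}
Let $D(z,r)\subseteq D(a,R)$. If $r\leq\ell$, then $Y(z,r)\geq v(z)$. If $r>\ell$, then $Y(z,r)\geq Y(z,\ell)-O(\log T)\geq v(z)/2$. So Proposition \ref{prop:mean} applies to $D(a,R)$, with $N=Cv(a)$ and any small $\eps$. It bounds the mean by $Y(a,r)+\eps N$ for $r\leq R$. For $r>R$ this bound is trivial.
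\end{proof}

\begin{lem}\label{lem:harnack}
If $D(a,R)$ is admissible, then $U(a,R/100)\leq 10\,v(a)$.
\end{lem}

\begin{proof}
Let $s(z)$ be the supremum of the radii $s$ with $U(z,s)\leq 10v(z)$. It is locally bounded away from zero. Suppose that $s(a)<R/100$. Starting from $z=a$, replace $z$ by a point $z'\in D(z,20s(z))$ with $s(z')<s(z)/2$ as long as there is one. We end at a point $z$ such that, with $s=s(z)$, the disc $D(z,20s)$ lies in $D(a,R)$ and
\begin{equation}\label{eq:zalcman}
U(z,s)=10v(z),\qquad U(z',s/2)\leq 10v(z')\quad\text{for }z'\in D(z,20s).
\end{equation}

Put $r_0=\min\{\ell,s/10\}$ and $P=\inf_{D(z,10s)}\psi+\log(\ell/r_0)$. Let $z'\in D(z,10s)$ and $r\leq\ell$. If $r\leq 11s$, then $Y(z',r)\geq P/2$ by \eqref{eq:Y}. If $r>11s$, then $Y(z',r)\geq 10v(z)$. Taking first $z'=z$, we conclude that $v\geq P/2$ on all of $D(z,10s)$.

Let $D_1,D_2\subset D(z,10s)$ be intersecting discs of radius $s/10$. As $\psi$ is positive and superharmonic on $D(z,20s)$, its mean over $D_2$ is at most $CP$. Apply \eqref{eq:Y} with $r=r_0$ at a point of $D_2$ where $\psi\leq CP$. Together with \eqref{eq:zalcman} this gives
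\[ \inf_{D_2}v\leq 10\inf_{D_1}v+CP\leq C\inf_{D_1}v. \]
So the infima of $v$ over all such discs are comparable to each other. One of them is at most $v(z)$. By \eqref{eq:zalcman}, one of them is at least $v(z)$, namely for a disc centered at a maximum point of $u$ on $\overline{D(z,s)}$. Hence $v\geq v(z)/C$ and $u\leq Cv(z)$ on $D(z,4s)$.

By Lemma \ref{lem:super} the mean of $u$ over the circle of radius $3s$ around $z$ is at most $2v(z)$. Since $u\geq 0$, Poisson's formula gives $U(z,s)\leq 4v(z)$. This contradicts \eqref{eq:zalcman}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}\label{prop:independent}
For critical exponents and $k\geq 3$, every entire solution has $W\equiv 0$.
\end{prop}

\begin{proof}
Suppose not, and keep the notation above. Put $\eps=\beta_0/4$ and
\[ E=\{z\in D(0,1+\eta):v(z)\leq T^\eps\}. \]
This set is closed in $D(0,1+\eta)$, and non-empty by Lemma \ref{lem:growth}, (3). By Lemma \ref{lem:harnack},
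\begin{equation}\label{eq:low}
U(z,\ell/100)\leq 10T^\eps\qquad\text{for }z\in E.
\end{equation}
Choose $z_1$ with $|z_1|=1$ and $u(z_1)=T$. Let $\Omega$ be the largest disc with center $z_1$, for the hyperbolic metric of $D(0,1+\eta)$, that is disjoint from $E$. It is a Euclidean disc, and its boundary contains a point $z_0\in E$. Write $d(z)$ for the Euclidean distance to $\partial\Omega$. All discs in $\Omega$ are admissible.

If the hyperbolic radius of $\Omega$ is at most $1$, then $d(z_1)$ is comparable to the diameter of $\Omega$, which is at least $\ell/100$ by \eqref{eq:low}. Otherwise $d(z_1)\geq c\eta$. In both cases $d(z_1)\geq c\ell$ and $d(z_1)\geq c\eta\,(\operatorname{diam}\Omega)^2$.

Let $g$ be the Green function of $\Omega$ with pole $z_1$, and put $\Omega'=\Omega\setminus D(z_1,d(z_1)/400)$. The explicit formula for $g$ shows that on $\Omega'$
\begin{equation}\label{eq:green}
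g(z)\asymp\frac{d(z)\,d(z_1)}{|z-z_1|^2},\qquad g\leq C,\qquad|\nabla g|\geq\frac{g}{2d}.
\end{equation}
We claim that
\begin{equation}\label{eq:hopf}
v\geq cTg^{1+\eps}\qquad\text{on }\Omega'.
\end{equation}

The function $v/g^{1+\eps}$ tends to infinity at $\partial\Omega$. So it attains its minimum $m$ on $\Omega'$ at some point $a$, and we may assume $m\leq T$. If $|a-z_1|\leq d(z_1)/200$, then $v(a)\geq T/10$ by Lemma \ref{lem:harnack}, and \eqref{eq:hopf} follows.

Otherwise $D(a,d(a)/500)$ lies in $\Omega'$. On this disc $v\geq mg^{1+\eps}\geq cv(a)$, and $u\leq 10v(a)$ by Lemma \ref{lem:harnack}. By Lemma \ref{lem:super}, the area mean of $u$ over $D'=D(a,d(a)/1000)$ is at most $(1+o(1))v(a)$. From $m\leq T$ and $v(a)\geq T^\eps$ we get $g(a)\geq 1/T$, hence $d(a)\geq T^{-2}$. So the exceptional set in \eqref{eq:vu} is a negligible part of $D'$, and
\[ \operatorname{mean}_{D'}u\geq(1-o(1))\,m\operatorname{mean}_{D'}g^{1+\eps}. \]
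The Laplacian of $g^{1+\eps}$ is $\eps(1+\eps)g^{\eps-1}|\nabla g|^2$. By \eqref{eq:green}, the last mean is therefore at least $(1+c)g(a)^{1+\eps}$. This gives $\operatorname{mean}_{D'}u\geq(1+c/2)v(a)$, a contradiction. So \eqref{eq:hopf} holds.

Finally, $\Omega'\cap D(z_0,\ell/100)$ contains a disc of radius $c\ell$ on which $d\geq c\ell$. There $g\geq c\eta\ell$, so
\[ v\geq T^{1-o(1)}\ell^{1+\eps}\geq T^{2\eps}. \]
By \eqref{eq:vu} we have $u\geq T^{2\eps}/2$ at some point of this disc. This contradicts \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:toda} we only have to exclude critical exponents. For these, $F_1,\ldots,F_k$ are linearly dependent by Proposition \ref{prop:independent}. So $1=\sum_{j\in J}c_jF_j$ for a proper subset $J\subset\{1,\ldots,k\}$ and non-zero constants $c_j$, which can be absorbed into the $f_j$. No $f_j$ is constant, so $|J|\geq 2$. Now \eqref{eq:toda} gives
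\[ \sum_{j\in J}\frac{1}{n_j}\geq\frac{1}{|J|-1}>\frac{1}{k-1}, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:waring}]
Suppose that $z=g_1^n+\ldots+g_m^n$ with $m\leq k$ and all $g_j\not\equiv 0$. No $g_j^n$ is a constant multiple of $z$, and in particular $m\geq 2$. So the functions $f_j(\zeta)=e^{-\zeta/n}g_j(e^\zeta)$ are entire and non-constant, and $\sum f_j^n=1$. This contradicts \eqref{eq:toda} if $m<k$, and Theorem \ref{thm:main} if $m=k$.
\end{proof}

\section{Examples}\label{S:examples}

\begin{expl}
For $k=3$ there are ten critical triples:
\begin{gather*}
(3,7,42),\ (3,8,24),\ (3,9,18),\ (3,10,15),\ (3,12,12),\\
(4,5,20),\ (4,6,12),\ (4,8,8),\ (5,5,10),\ (6,6,6).
\end{gather*}
Theorem \ref{thm:main} excludes all of them. For $k=4$ and $k=5$ it excludes, among others, four twelfth powers and five twentieth powers. It is necessary to assume that all $f_j$ are non-constant, as $z^6+(iz)^6+1^6=1$ shows.
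\end{expl}

\begin{expl}
In Cartan's argument a function without zeros counts as a power with exponent $\infty$. Theorem \ref{thm:main} does not extend to this case. Dividing the identity $(1+x)^4-(1-x)^4=8x+8x^3$ by $8x$ and putting $x=e^z$ gives
\[ \frac{(1+e^z)^4}{8e^z}-\frac{(1-e^z)^4}{8e^z}-e^{2z}=1, \]
a solution with the critical exponents $(4,4,\infty)$. Here Lemma \ref{lem:pointwise} fails, because $y_3$ drops out of the product in \eqref{eq:vand}.
\end{expl}

\appendix
\section{Robinson's field}\label{A:robinson}

Fix a non-principal ultrafilter on $\mathbb{N}$ and a sequence $N=N_\nu\to\infty$. We omit the index $\nu$. Limits are taken along the ultrafilter, and a statement about sequences is meant to hold on a set of indices that belongs to it. The usual diagonal argument gives \textit{saturation}: if countably many such statements are given, and any finitely many of them hold for some sequence, then all of them hold for one sequence.

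For a complex sequence $a$ with $|a|\leq e^{O(N)}$ put $|a|_K=\lim|a|^{1/N}$. \textit{Robinson's field} $K$ is the ring of these sequences modulo the ideal $\{|a|_K=0\}$, see \cite{Rob}. It is an algebraically closed non-archimedean field with $|K^\times|=\mathbb{R}_{>0}$, and it is spherically complete \cite{Lux}. Its residue field $\Bbbk$ contains $\mathbb{C}$. By Kaplansky's theorem \cite{Kap}, $K$ is isomorphic to $\Bbbk((t^{\mathbb{R}}))$ as a valued field. We fix such an isomorphism.

Let $g$ be a sequence of holomorphic functions on $D(0,1)$, bounded by $e^{O(N)}$ on each compact subset. Let $|z|\leq 9/10$ and $0<\rho\leq 1$. By Cauchy's estimates
\[ g_{z,\rho}=\sum_{i\geq 0}\frac{\rho^ig^{(i)}(z)}{i!}X^i \]
defines an element of $\mathcal{B}$. The map $g\mapsto g_{z,\rho}$ is a ring homomorphism and takes $\rho\,d/dz$ to $\partial_X$.

\begin{lem}
Let $0<s<1$.
\begin{enumerate}
\item If $|x|_K<1$, then $g_{z,\rho}(x)$ is the class of $g(z+\rho x)$.
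\item The norm of $g_{z,\rho}$ on $\{|X|\leq s\}$ is $\lim\sup_{D(z,\rho s^N)}|g|^{1/N}$, the limit of the suprema over these discs.
\item If $g_{z,\rho}\neq 0$, then for all $s$ outside a discrete subset of $(0,1)$ the number of its zeros in $\{|X|\leq s\}$ equals the number of zeros of $g$ in $D(z,\rho s^N)$.
\end{enumerate}
\end{lem}

\begin{proof}
On $D(z,\rho s^N)$ the remainder of the Taylor series after $m$ terms is at most $e^{CN}(Cs^N)^m$, with $C$ independent of $m$. For large $m$ it is smaller than any given power of $e^{-N}$. This gives (1), and with Cauchy's estimates it gives (2). For $s$ outside a discrete set, a single term of $g_{z,\rho}$ dominates on $|X|=s$. Its degree is the number of zeros of the series. By Rouch\'e's theorem it is also the number of zeros of $g$.
\end{proof}

\begin{thebibliography}{GIK}
\bibitem[Car]{Car} H. Cartan, \textit{Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees}, Mathematica (Cluj) 7, 5--31, 1933.
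\bibitem[CH]{CH} J. Clunie, W. K. Hayman, \textit{The spherical derivative of integral and meromorphic functions}, Comment. Math. Helv. 40, 117--148, 1966.
\bibitem[EH]{EH} D. Eisenbud, J. Harris, \textit{Limit linear series: basic theory}, Invent. Math. 85, 337--371, 1986.
\bibitem[ES]{ES} A. Eremenko, M. Sodin, \textit{The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory}, St. Petersburg Math. J. 3, 109--136, 1992.
\bibitem[Fuj]{Fuj} H. Fujimoto, \textit{Non-integrated defect relation for meromorphic maps of complete K\"ahler manifolds into $P^{N_1}(\mathbb{C})\times\cdots\times P^{N_k}(\mathbb{C})$}, Japan. J. Math. 11, 233--264, 1985.
\bibitem[Gun]{Gun} G. G. Gundersen, \textit{Research questions on meromorphic functions and complex differential equations}, Comput. Methods Funct. Theory 17, 195--209, 2017.
\bibitem[GH]{GH} G. G. Gundersen, W. K. Hayman, \textit{The strength of Cartan's version of Nevanlinna theory}, Bull. London Math. Soc. 36, 433--454, 2004.
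\bibitem[GIK]{GIK} G. G. Gundersen, K. Ishizaki, N. Kimura, \textit{Restrictions on meromorphic solutions of Fermat type equations}, Proc. Edinb. Math. Soc. 63, 654--665, 2020.
\bibitem[GT]{GT} G. G. Gundersen, K. Tohge, \textit{Entire and meromorphic solutions of $f^5+g^5+h^5=1$}, Univ. Joensuu Dept. Math. Rep. Ser. 6, 57--67, 2004.
\bibitem[Hay]{Hay} W. K. Hayman, \textit{Warings Problem f\"ur analytische Funktionen}, Bayer. Akad. Wiss. Math.-Natur. Kl. Sitzungsber. 1984, 1--13, 1985.
\bibitem[Ish]{Ish} K. Ishizaki, \textit{A note on the functional equation $f^n+g^n+h^n=1$ and some complex differential equations}, Comput. Methods Funct. Theory 2, 67--85, 2002.
\bibitem[Kap]{Kap} I. Kaplansky, \textit{Maximal fields with valuations}, Duke Math. J. 9, 303--321, 1942.
\bibitem[Luo]{Luo} Y. Luo, \textit{Trees, length spectra for rational maps via barycentric extensions, and Berkovich spaces}, Duke Math. J. 171, 2943--3001, 2022.
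\bibitem[Lux]{Lux} W. A. J. Luxemburg, \textit{On a class of valuation fields introduced by A. Robinson}, Israel J. Math. 25, 189--201, 1976.
\bibitem[NS]{NS} D. J. Newman, M. Slater, \textit{Waring's problem for the ring of polynomials}, J. Number Theory 11, 477--487, 1979.
\bibitem[NY]{NY} T.-W. Ng, S.-K. Yeung, \textit{Entire holomorphic curves on a Fermat surface of low degree}, arXiv:1612.01290, 2016.
\bibitem[Rob]{Rob} A. Robinson, \textit{Function theory on some nonarchimedean fields}, Amer. Math. Monthly 80, 87--109, 1973.
\bibitem[Tod]{Tod} N. Toda, \textit{On the functional equation $\sum_{i=0}^pa_if_i^{n_i}=1$}, T\^ohoku Math. J. 23, 289--299, 1971.
\bibitem[Zal]{Zal} L. Zalcman, \textit{A heuristic principle in complex function theory}, Amer. Math. Monthly 82, 813--817, 1975.
\end{thebibliography}

\end{document}
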